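\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsthm, amssymb, amsmath}
\usepackage{array, enumerate}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gb}{\overline{G}}

\title[Subgroup growth of the Grigorchuk group]{The subgroup growth constant of the Grigorchuk group is $169/560$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subgroup growth function of a finitely generated group records how many subgroups it has of each finite index. We prove that the first Grigorchuk group has $2^{(169/560+o(1))k^2}$ subgroups of index $2^k$.
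\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be the first Grigorchuk group~\cite{Gri80}. This is the group of automorphisms of the rooted binary tree generated by four involutions $a,b,c,d$, where $a$ exchanges the two branches at the root, and the others preserve the branches and act on them by the rules
\[
b=(a,c),\qquad c=(a,d),\qquad d=(1,b).
\]
Every element of $G$ has order a power of $2$, so every subgroup of finite index has index a power of $2$. For a group $\Gamma$, put
\[
S_k(\Gamma):=\#\{H\le \Gamma \ : \ [\Gamma:H]=2^k\}.
\]
All logarithms in this paper are to base $2$.

The problem of estimating the subgroup growth of just infinite branch groups, of which $G$ is the basic example, is raised in~\cite[Section 8.3]{BGS}. Barnea and Schlage-Puchta~\cite{BSP} proved that $G$ has subgroup growth of type $n^{\log n}$, so that $\log S_k(G)$ has order of magnitude $k^2$. By a theorem of Shalev~\cite{Sha}, this is the slowest type available to a pro-$p$ group that is not $p$-adic analytic. The upper and lower estimates of~\cite{BSP} differ by a constant factor in the exponent. They leave open whether $\log S_k(G)/k^2$ converges, and what its limit might be. We settle both questions.

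\begin{mainthm}
Let $G$ be the first Grigorchuk group. Then
\[
\lim_{k\to\infty}\frac{\log S_k(G)}{k^2}=\frac{169}{560}.
\]
Moreover, the largest value of $\dim_{\FF_2}\operatorname{Hom}(H,\FF_2)$ over the subgroups $H\le G$ of index $2^k$ is $\frac{13}{7}k+O(1)$.
\end{mainthm}

The same count applies to open subgroups of the profinite completion of $G$, and there the second statement gives the largest number of topological generators needed by a subgroup of given index. Normal subgroups were already much better understood. They were classified by Bartholdi~\cite{Bar}, and their numbers of generators were studied by Grigorchuk and Kravchenko~\cite{GK}. For arbitrary subgroups, the natural candidates for having many generators are the direct products of copies of the branching subgroup $K$. These give the constants $9/40$ and $3/2$ in place of $169/560$ and $13/7$, so they are not extremal. The extremal role is played by a subgroup of index $512$ with abelianization $C_2^{13}$.

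The proof runs as follows. We first show that, at the cost of a factor $2^{o(k^2)}$, it is enough to count the subgroups lying between a single subgroup $B$ and its commutator subgroup $B'$. These are parametrized by towers of Grassmannians over $\FF_2$, and their number is controlled by one linear combination of the rank and the length of $B/B'$, which we call the weight. We then prove a sharp bound for the weight in terms of the index. To do so, we split a subgroup along the two branches of the tree and keep track of the image of its normalizer in a quotient of order $16$. This yields a finite system of inequalities that reproduces itself from one level of the tree to the next, stated as Theorem~\ref{thm:excess}. No computer calculation is used. The last section compares the extremal subgroup with its nearest competitors.

The first step uses ideas from several sources. The idea of generating a commutator subgroup by the commutators of a small set comes from Sims's enumeration of $p$-groups~\cite{Sims}. Our choices of extremal subgroups and subsets are modelled on the measuring argument of Chermak and Delgado~\cite{CD} and on the counting method of Kleitman and Winston~\cite{KW}. Beyond textbook material, the results quoted without proof are P.~M.~Neumann's theorem on commuting probability (Theorem~\ref{thm:neumann}) and the standard facts about $G$ in Proposition~\ref{prop:facts}.

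\subsection*{Future prospects}
Our lower bound for $\log S_k(G)$ has error $O(k)$, whereas the upper bound has error only $o(k^2)$. It would be interesting to know the true size of the second term. The Gupta--Sidki groups also have subgroup growth of type $n^{\log n}$~\cite{BSP}. We do not treat them here, and each would need its own system of inequalities. More generally, one may ask whether the analogous limit exists and is rational for every just infinite regular branch $p$-group with this growth type.

\section{Subgroups of finite \texorpdfstring{$2$}{2}-groups}\label{sec:finite}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and we denote the lower central series by $\gamma_i$. For a finite $2$-group $Q$, let $\rk Q$ be its minimal number of generators, and let $\Pr(Q)$ be the probability that two independent uniformly random elements commute.

\begin{theorem}[Neumann~\cite{Neu}, see also {\cite[Section 2]{Ebe}}]\label{thm:neumann}
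For every $\delta>0$ there is a number $f(\delta)$ such that every finite group $Q$ with $\Pr(Q)\geq\delta$ has a subgroup $Q_1$ with $[Q:Q_1]\le f(\delta)$ and $|Q_1'|\le f(\delta)$.
\end{theorem}

\subsection{Reduction to abelian sections}
Fix $\kappa\geq1$. Throughout this subsection, $\Gamma$ is a finite $2$-group such that
\begin{equation}\label{eq:linear}
\log|B/B'|\le\kappa\,(1+\log[\Gamma:B])\qquad\text{for all } B\le\Gamma.
\end{equation}
Constants implied by $O(\cdot)$ depend only on $\kappa$. Those implied by $O_t(\cdot)$ may depend also on an integer parameter $t\geq 2\kappa+2$. None of them depends on $\Gamma$.

\begin{theorem}\label{thm:sections}
Let $\epsilon>0$. If $k$ is sufficiently large in terms of $\kappa$ and $\epsilon$, then
\[
S_k(\Gamma)\le 2^{\epsilon k^2}\,\max_{B\le\Gamma}\ \#\{H\ :\ B'\le H\le B,\ \ \log[\Gamma:H]\le(1+\epsilon)k\}.
\]
\end{theorem}

We need three lemmas. The first is due to Sims~\cite{Sims}, and we recall its proof.

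\begin{lemma}\label{lem:sims}
Let $U$ be a nilpotent group and $R\le U$. If $R'\gamma_3(U)=U'$, then $R'=U'$.
\end{lemma}

\begin{proof}
Let $\mathfrak u=\bigoplus_i\gamma_i(U)/\gamma_{i+1}(U)$ be the graded Lie ring of $U$, and let $\mathfrak r$ be the subring generated by the image $\mathfrak r_1$ of $R$ in $\mathfrak u_1$. By hypothesis $\mathfrak r_2=\mathfrak u_2$. If $\mathfrak r_i=\mathfrak u_i$ for some $i\geq2$, the Jacobi identity gives
\[
\mathfrak u_{i+1}=[[\mathfrak r_{i-1},\mathfrak r_1],\mathfrak u_1]\subset[\mathfrak u_i,\mathfrak r_1]+[\mathfrak r_{i-1},\mathfrak u_2]\subset\mathfrak r_{i+1}.
\]
Hence $\gamma_i(U)\le R'\gamma_{i+1}(U)$ for all $i\geq2$, and nilpotence gives $U'\le R'$.
\end{proof}

\begin{lemma}\label{lem:few}
Let $H\le\Gamma$ have index $2^k$, with $k\geq1$. There are subgroups $R\le U\le H$ with $R'=U'$ and
\[
\log[H:U]=O(k/t),\qquad \log[\Gamma:U']=O(k),\qquad \rk R=O(k/t)+O_t(1).
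\]
\end{lemma}

\begin{proof}
Choose $U\le H$ to minimize $\log|U'|+t\log[H:U]$, and put $\ell=\log[H:U]$. Comparing $U$ with $H$ and using~\eqref{eq:linear}, we find
\[
t\ell\le\log[H':U']\le\log[H:U']\le\ell+\kappa(1+k+\ell).
\]
Thus $\ell\le4\kappa k/t$, and then $\log[\Gamma:U']=O(k)$ by~\eqref{eq:linear}. Comparing $U$ with its own subgroups gives
\begin{equation}\label{eq:minimal}
[U':U_1']\le[U:U_1]^t\qquad\text{for all } U_1\le U.
\end{equation}

Let $V=U'/\gamma_3(U)(U')^2$. This is an $\FF_2$-vector space, and $\dim V=O(k)$ by~\eqref{eq:linear} applied to $U'$. For a subset $X\subset U$, let $V_X\subset V$ be the span of the commutators of elements of $X$. Choose $X$ to maximize $\dim V_X-t|X|$. Comparison with the empty set gives $|X|=O(k/t)$. Let $Q$ be the quotient of $U$ by the preimage of $V_X$ in $U'$. Then $Q'=V/V_X$ is central in $Q$, so the commutator map $Q\times Q\to Q'$ is a homomorphism in each variable.

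We claim that $\dim Q'=O_t(1)$. Put $s=2t+1$ and choose $u_1,\dots,u_s,v_1,\dots,v_s\in Q$ independently and uniformly. By the choice of $X$, the $s^2$ commutators $[u_i,v_j]$ span a space of dimension at most $2st<s^2$, so they are always linearly dependent. Hence there is a nonzero matrix $(c_{ij})$ with entries in $\{0,1\}$ such that
\[
\sum_{i,j}c_{ij}[u_i,v_j]=0
\]
with probability at least $2^{-s^2}$. After relabelling, $c_{11}=1$. The sum equals $[u,v_1]$ plus terms not involving $v_1$, where $u=\prod_iu_i^{c_{i1}}$ is uniformly distributed in $Q$. Once all variables other than $v_1$ are fixed, the homomorphism $v_1\mapsto[u,v_1]$ takes no value more often than it takes $0$. It follows that $\Pr(Q)\geq2^{-s^2}$.

By Theorem~\ref{thm:neumann}, there is $Q_1\le Q$ with $[Q:Q_1]$ and $|Q_1'|$ both $O_t(1)$. Applying~\eqref{eq:minimal} to the preimage of $Q_1$ gives $[Q':Q_1']\le[Q:Q_1]^t$, which proves the claim.

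Since $V$ is spanned by commutators, we can add at most $2\dim Q'$ elements to $X$ so that $V_X=V$. Let $R$ be the subgroup generated by this larger set. Then $R'\gamma_3(U)(U')^2=U'$, so $R'\gamma_3(U)=U'$, and Lemma~\ref{lem:sims} applies.
\end{proof}

\begin{lemma}\label{lem:centralizer}
Let $Y$ be an abelian subgroup of a finite $2$-group $W$. There is a subset $X\subset W$ whose centralizer $C=C_W(X)$ satisfies
\[
|X|+\log[Y:Y\cap C]\le\frac{\log|W|}{t},\qquad \Pr(C)\geq2^{-t^2-3t-1}.
\]
\end{lemma}

\begin{proof}
Choose $X$ to minimize $\log|C|+t|X|+t\log[Y:Y\cap C]$. The first inequality follows by comparison with the empty set. Put $Y_0=Y\cap C$. Comparison with $X\cup\{g\}$ gives
\[
\log[C:C_C(g)]\le t+t\log[Y_0:C_{Y_0}(g)]\qquad\text{for all } g\in C.
\]
In particular $[C:C_C(g)]\le2^t$ for $g\in Y_0$, so a random element of $Y_0$ commutes with a random element of $C$ with probability at least $2^{-t}$. Therefore a proportion at least $2^{-t-1}$ of the elements $g\in C$ satisfy $[Y_0:C_{Y_0}(g)]\le2^{t+1}$. By the displayed inequality, each of these has $[C:C_C(g)]\le2^{t(t+2)}$. The bound on $\Pr(C)$ follows.
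\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Fix $t$ and let $k$ be large in terms of $t$ and $\kappa$. We attach a sequence of data to each subgroup $H$ of index $2^k$, and bound the number of possibilities for each datum given the previous ones.

First take $R\le U\le H$ from Lemma~\ref{lem:few}. Then $\rk R\le r$ and $\log[\Gamma:R]\le m$ for integers $r=O(k/t)$ and $m=O(k)$ that do not depend on $H$. We count the possible $R$ through their generating tuples, as in~\cite{Mann}. A random $r$-tuple in $R$ generates $R$ with probability at least $\prod_{j\geq1}(1-2^{-j})>1/4$, so the tuples generating $R$ make up a proportion at least $2^{-mr-2}$ of $\Gamma^r$. These sets of tuples are disjoint for different $R$. Hence there are $2^{O(k^2/t)}$ possibilities for $R$.

Next put $W=N_\Gamma(R')/R'$, so that $\log|W|=O(k)$. Apply Lemma~\ref{lem:centralizer} to the abelian subgroup $Y=U/R'$. The resulting set $X$ has $O(k/t)$ elements, so there are $2^{O(k^2/t)}$ possibilities for its centralizer $C$. For each possible pair $(R,C)$, use Theorem~\ref{thm:neumann} to fix once and for all a subgroup $C_1\le C$ with $[C:C_1]$ and $|C_1'|$ both $O_t(1)$. Let $B$ be the preimage of $C_1$ in $N_\Gamma(R')$.

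Now set $H_-=U\cap B$ and $H_+=H_-B'$. By construction $\log[H:H_-]=O(k/t)$. Since $R'\le H_-$, we also have $[H_+:H_-]\le|C_1'|=O_t(1)$. The subgroup $H_+$ satisfies
\[
B'\le H_+\le B,\qquad \log[\Gamma:H_+]\le k+O(k/t).
\]
If $t$ is large in terms of $\kappa$ and $\epsilon$, the number of possibilities for $H_+$ is therefore at most the maximum in the statement.

Finally we recover $H$. The group $H_-$ is obtained from $H_+$ by passing $O_t(1)$ times to a subgroup of index $2$, and by~\eqref{eq:linear} there are $2^{O(k)}$ choices at each step. The group $H$ is generated by $H_-$ and $O(k/t)$ of its $2^{O(k)}$ cosets. Altogether, the choices other than that of $H_+$ number $2^{O(k^2/t)+O_t(k)}$. Taking first $t$ and then $k$ large completes the proof.
\end{proof}

\subsection{A stratification of the subgroups of an abelian group}

\begin{definition}\label{def:weight}
The \emph{weight} of a finite abelian $2$-group $X$ is
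\[
\omega(X):=11\rk X+3\log|X|.
\]
\end{definition}

Thus the weight is additive on direct products, and the cyclic groups $C_2,C_4,C_8$ have weights $14,17,20$. The following properties are immediate.
\begin{enumerate}[(W1)]
\item If $X_1\to X\to X_2\to0$ is exact, then $\omega(X)\le\omega(X_1)+\omega(X_2)$.
\item If $Y$ is a proper subgroup of $X$, then $\omega(Y)\le\omega(X)-3$.
\item If the image of $Y\le X$ in $X/2X$ has dimension at least $\nu\geq0$, then $\omega(X/Y)\le\omega(X)-14\nu$.
\end{enumerate}

We stratify the subgroups of $X$ by isomorphism type. The exact size of each stratum was found by Birkhoff~\cite{Bir}, but an upper bound is enough for us.

\begin{proposition}\label{prop:abelian}
Let $X$ be a finite abelian $2$-group with $\omega(X)\le26i$, where $i>0$. The number of subgroups of $X$ of index $2^j$ is at most $2^{\frac{169}{560}(i+j)^2+3j}$.
\end{proposition}

\begin{proof}
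By duality we may count subgroups $Y$ of order $2^j$ instead. Put $r_s=\rk 2^{s-1}X$ and $j_s=\rk 2^{s-1}Y$ for $s\geq1$. The $j_s$ form a partition of $j$, and there are at most $2^j$ such partitions. Fix one, and construct the groups $2^sY$ by descending induction on $s$. Given $2^sY$, the quotient $2^{s-1}Y/2^sY$ is a $j_s$-dimensional subspace of the $2$-torsion of $2^{s-1}X/2^sY$, which has dimension at most $r_s$. The corresponding Grassmannian has at most $4\cdot2^{j_s(r_s-j_s)}$ points, and at most $j$ of the $j_s$ are nonzero. It remains to show that
\[
\sum_sj_s(r_s-j_s)\le\frac{169}{560}(i+j)^2.
\]

For $h\geq1$ put
\[
J_h=j_1+\dots+j_h,\qquad \mu_h=\frac{26}{11+3h},\qquad \lambda_h=\frac{r_h-r_{h+1}}{\mu_hi}\geq0.
\]
We have $\sum_h\lambda_h=\omega(X)/(26i)\le1$ and $\sum_sj_sr_s=\sum_h\lambda_h\mu_hiJ_h$. Since $\sum_sj_s^2\geq J_h^2/h$ for every $h$, it follows that
\[
\sum_sj_s(r_s-j_s)\le\sum_h\lambda_h\Big(\mu_hiJ_h-\frac{J_h^2}{h}\Big).
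\]
Completing the square, the expression in parentheses is
\[
\mu_h(i+J_h)J_h-\Big(\mu_h+\frac1h\Big)J_h^2\le\frac{\mu_h^2\,(i+J_h)^2}{4(\mu_h+1/h)}\le\frac{169\,h\,(i+j)^2}{(3h+11)(29h+11)}.
\]
Finally, $(3h+11)(29h+11)-560h=(h-1)(87h-121)\geq0$ for every integer $h\geq1$.
\end{proof}

\section{The structure of the Grigorchuk group}\label{sec:structure}

The elements $1,b,c,d$ form a Klein four-group. Let $\St$ be the subgroup of index $2$ in $G$ that preserves the two branches. We regard it as a subgroup of $G\times G$, with projections $\pi_1,\pi_2$. Conjugation by $a$ exchanges the two coordinates. Put
\[
x:=(ab)^2=(ca,ac),\qquad z:=(ad)^2=(b,b),\qquad \sigma:=ad,\qquad \rho:=ac,
\]
and let $K\le\St$ be the normal closure of $x$ in $G$. We use the following standard facts.

\begin{proposition}[{\cite{Gri80}, \cite[Chapter VIII]{dlH}, \cite[Section 4]{BG}}]\label{prop:facts}
The group $G$ is a torsion $2$-group. The subgroup $K$ has index $16$ in $G$ and contains $K\times K$. If we set $K^{(0)}=K$ and $K^{(n+1)}=K^{(n)}\times K^{(n)}$, then $K'=K^{(2)}$.
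\end{proposition}

Let us record some consequences.

\begin{enumerate}[(1)]
\item The element $b$ is central modulo $K$, and $\langle a,d\rangle$ is dihedral of order $8$. Hence
\[
\Gb:=G/K=\langle a,d\rangle\times\langle b\rangle.
\]
We use the same letters for the elements named above and for their images in $\Gb$. In $\Gb$, the elements $b$ and $z$ are central, $\rho=b\sigma$, and $\rho^2=\sigma^2=z$. Both $a$ and $d$ invert $\rho$ and $\sigma$.

\item For $h\in\St$, write $\hat h$ for its image in $\Gb\times\Gb$. Then $\hat x=(\rho^{-1},\rho)$ has order $4$, and $\hat x^2=(z,z)$. Direct calculation gives
\begin{equation}\label{eq:conj}
x^a=x^b=x^{-1},\qquad x^d=x\cdot(1,x^c).
\end{equation}
So $\langle x\rangle K^{(1)}$ is normal in $G$ and equals $K$. Thus $K/K^{(1)}$ is cyclic of order $4$, generated by $x$.

\item The $K^{(n)}$ are normal subgroups of finite index in $G$, and the $K^{(2n)}$ form the derived series of $K$. Finite quotients of $G$ are $2$-groups, so every subgroup of finite index contains some $K^{(n)}$.
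\end{enumerate}

The class of an element in $\Gb$ constrains its action on the two branches as follows.

\begin{lemma}\label{lem:lifts}
Let $h\in G$. If $h$ has image $b$, $bz$ or $z$ in $\Gb$, then up to multiplication by $(z,z)$ the element $\hat h$ is given by the table
\[
\begin{array}{c|c|c|c}
\text{image of } h & b & bz & z\\ \hline
\hat h & (a,c)\text{ or }(c,a) & (ab,d)\text{ or }(d,ab) & (b,b)\text{ or }(\sigma^{-1},\sigma).
\end{array}
\]
If $h$ has image $\sigma$, then $\widehat{h^2}=(b,b)$. If $h$ has image $\rho$, then $\widehat{h^2}=(\sigma^{-1},\sigma)^{\pm1}$.
\end{lemma}

\begin{proof}
In $G$ we have $b=(a,c)$, $bz=(ab,d)$ and $z=(b,b)$. The table follows on multiplying by the powers of $\hat x$.

If $h$ has image $\sigma$, then $h=ag$ with $\hat g=(\rho^{-j},b\rho^j)$ for some $j$, and $h^2=g^ag$ maps to $(b,b)$. If $h$ has image $\rho$, then $h=ag$ with $\hat g=(a\rho^{-j},d\rho^j)$, and $g^ag$ maps to $(\sigma^{-1}z^j,\sigma z^j)$.
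\end{proof}

\subsection{The abelianization of the branching subgroup}
Let $A=K/K'=K/K^{(2)}$, written additively. It has order $64$ and is generated by $x$, $y_1=(x,1)$ and $y_2=(1,x)$. The element
\[
\eta:=(ac)^4=(da,ad)^2=(z,z)
\]
is an involution, and it is congruent to $x^2$ modulo $K^{(1)}$. Since $x^4=(\eta,\eta)$, we obtain
\[
A=\langle x,y_1,y_2\ |\ 4y_1=4y_2=0,\ \ 4x=2y_1+2y_2\rangle\cong C_8\times C_4\times C_2,
\]
the relations being complete because they define a group of order $64$.

The group $\Gb$ acts on $A$. By~\eqref{eq:conj}, we have $x^c\equiv x^{-1}$ modulo $K^{(1)}$. Using~\eqref{eq:conj} again, we find that $b$ acts as $-1$, and that the images of the generators under $a$ and $d$, and hence under $\sigma$ and $z$, are as follows.
\begin{equation}\label{eq:action}
\begin{array}{c|ccc}
 & x & y_1 & y_2\\ \hline
a & -x & y_2 & y_1\\
d & x-y_2 & y_1 & -y_2\\
\sigma & -x+y_2 & -y_2 & y_1\\
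z & x+y_1-y_2 & -y_1 & -y_2
\end{array}
\end{equation}
For $T\le\Gb$, let $A_T$ be the group of coinvariants. From~\eqref{eq:action} we read off the following.
\begin{equation}\label{eq:coinv}
\begin{array}{c|c|c}
\text{generators of } T & A_T & \omega(A_T)-52\\ \hline
1 & C_8\times C_4\times C_2 & -1\\
b & C_2^3 & -10\\
bz & C_8\times C_4 & -15\\
z & C_4\times C_2 & -21\\
b,\ z & C_2^2 & -24\\
c,\ z & C_4 & -35\\
a & C_4\times C_2 & -21\\
ab & C_4^2 & -18\\
\sigma & C_4 & -35\\
\rho & C_4 & -35
\end{array}
\end{equation}

Define homomorphisms $\xi,\chi:K\to A\to\FF_2$ by
\[
\xi(x)=1,\quad\xi(y_1)=\xi(y_2)=0,\qquad\qquad\chi(x)=0,\quad\chi(y_1)=\chi(y_2)=1.
\]
Put $L=\ker\xi=\langle x^2\rangle K^{(1)}$, and define $\theta:L\to L/K'\to\FF_2^2$ by
\[
\theta(2x)=(1,0),\qquad\theta(y_1)=\theta(y_2)=(0,1).
\]
The second coordinate of $\theta$ is the restriction of $\chi$. By~\eqref{eq:action}, the maps $\xi$ and $\theta$ are invariant under all of $\Gb$, and $\chi$ is invariant under $\langle a,b,z\rangle\le\Gb$.

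\begin{lemma}\label{lem:commutators}
Let $u\in zK$ and $h\in G$, and let $\bar h$ be the image of $h$ in $\Gb$. Then $[u,h]\in L$, and
\[
\chi([u,h])=0\ \text{ if }\bar h=a,\qquad \chi([u,h])=1\ \text{ if }\bar h\in\{b,ab\},\qquad \theta([u,h])\neq0\ \text{ if }\bar h=c.
\]
\end{lemma}

\begin{proof}
We have $[z,a]=[z,d]=1$ and $[z,b]=([b,a],1)=y_1^{-1}$. By~\eqref{eq:conj}, we have $[x,a]=[x,b]=x^{-2}$, and $[x,d]\equiv y_2^{-1}$ modulo $K'$. All of these lie in $L$, whose image in $G/\ker\theta$ is central. So the image of $\langle z\rangle K=\langle z,x\rangle L$ lies in the second centre of $G/\ker\theta$. It follows that $\theta([u,h])$ is defined and bimultiplicative on $\langle z\rangle K\times G$. It vanishes if $u\in L$ or $h\in G'$, and $G'$ contains $K$. If $u\in zx^\varepsilon L$, then
\[
\theta([u,a])=(\varepsilon,0),\qquad\theta([u,b])=(\varepsilon,1),\qquad\theta([u,d])=(0,\varepsilon).
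\]
Hence $\theta([u,ab])=(0,1)$ and $\theta([u,c])=(\varepsilon,1+\varepsilon)$.
\end{proof}

\section{Weight--index bounds}\label{sec:bounds}

For a subgroup $N\le K$ of finite index, put
\[
\iota(N):=\log[K:N]+2=\log[G:N]-2.
\]
Since $[K:K\times K]=4$, this normalization gives $\iota(N_1\times N_2)=\iota(N_1)+\iota(N_2)$. Our goal is the inequality $\omega(N/N')\le26\,\iota(N)$. To prove it by induction we have to allow an outer action on $N$.

\begin{definition}
A \emph{pair} $(N,H)$ consists of a subgroup $N\le K$ of finite index and a subgroup $H\le G$ containing $N$ as a normal subgroup. Its \emph{type} is the image $T$ of $H$ in $\Gb$, its \emph{depth} is the least $n$ with $K^{(n)}\le N$, and its \emph{excess} is
\[
\ex(N,H):=\omega\big(N/[N,H]\big)-26\,\iota(N).
\]
\end{definition}

The group $N/[N,H]$ is finite, being finitely generated, abelian and torsion. Replacing $H$ by a smaller subgroup containing $N$ can only increase the excess. For $N=K$ the excess is $\omega(A_T)-52$, which is the last column of~\eqref{eq:coinv}.

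\begin{lemma}\label{lem:cyclic}
Let $(N,H)$ be a pair whose type $T$ contains $\sigma$, or $\rho$, or both $c$ and $z$. If $N\not\le L$, then $N=K$ and $\ex(N,H)\le-35$.
\end{lemma}

\begin{proof}
By~\eqref{eq:coinv} the group $A_T$ is cyclic. The map $\xi$ factors through it, so it is generated by the image of any element of $K\setminus L$. The image of $N$ in $A$ is thus a $T$-submodule that surjects onto $A_T$. Since $T$ and $A$ are $2$-groups, this submodule is $A$, that is, $NK'=K$. As $N$ contains some $K^{(n)}$ and $K/K^{(n)}$ is nilpotent, $N=K$. The bound is then given by~\eqref{eq:coinv}.
\end{proof}

The next lemma says that excess is lost when $N$ is a proper subgroup of a larger normal subgroup of $H$ inside $K$.

\begin{lemma}\label{lem:loss}
Let $(M,H)$ and $(N,H)$ be pairs with $M\subsetneq N$. There is a subgroup $M\le M^+\le N$, normal in $H$, such that
\[
\ex(M,H)\le\ex(M^+,M^+)-29,\qquad \ex(M,H)\le\ex(M^+,\langle M^+,g\rangle)-15\quad\text{for all } g\in H.
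\]
\end{lemma}

\begin{proof}
The nontrivial normal subgroup $N/M$ of the finite $2$-group $H/M$ contains a central involution $mM$. Put $M^+=\langle M,m\rangle$ and $J=\langle M^+,g\rangle$. Then $[M^+,J]\le M$, and (W1) and (W2) give
\[
\omega\big(M/[M,J]\big)\le\omega\big([M^+,J]/[M,J]\big)+\omega\big(M^+/[M^+,J]\big)-3.
\]
Modulo $[M,J]$, the subgroup $M$ is central in $J=\langle M,m,g\rangle$ and contains both $[m,g]$ and $m^2$. So $[M^+,J]/[M,J]$ is generated by $[m,g]$, whose square is $[m^2,g]=1$. Its weight is therefore at most $14$, and is $0$ if $g=1$. The lemma follows because $\iota(M)=\iota(M^+)+1$ and $\ex(M,H)\le\ex(M,J)$.
\end{proof}

We now split a pair $(N,H)$ of depth $n\geq1$ along the two branches. Put
\[
N^\circ=N\cap K^{(1)},\qquad N_j=\pi_j(N^\circ),\qquad H_j=\pi_j(H\cap\St),
\]
and define $M_j\le N_j$ by $M_1\times1=N\cap(K\times1)$ and $1\times M_2=N\cap(1\times K)$. Then $(N_j,H_j)$ and $(M_j,H_j)$ are pairs of depth at most $n-1$. We write $T_j$ for their common type. This notation remains in force through the proof of Theorem~\ref{thm:excess}.

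\begin{proposition}\label{prop:split}
We have
\begin{equation}\label{eq:split}
\ex(N^\circ,H)\le\ex(N_1,H_1)+\ex(M_2,H_2),
\end{equation}
and likewise with the indices exchanged. If $H\not\le\St$ and $M_2=N_2$, then
\begin{equation}\label{eq:swap}
\ex(N^\circ,H)\le\ex(N_1,H_1)-52.
\end{equation}
\end{proposition}

\begin{proof}
The projection $N^\circ\to N_1$ has kernel $1\times M_2$, so $\iota(N^\circ)=\iota(N_1)+\iota(M_2)$. For~\eqref{eq:split} we may assume that $H\le\St$, and then we apply (W1) to the exact sequence
\[
M_2/[M_2,H_2]\to N^\circ/[N^\circ,H]\to N_1/[N_1,H_1]\to0.
\]
If $M_2=N_2$, then $N^\circ=N_1\times N_2$. An element of $H\setminus\St$ conjugates the second factor into the first, so $N^\circ/[N^\circ,H]$ is a quotient of $N_1/[N_1,H_1]$. Since $\iota(N_2)\geq2$, this gives~\eqref{eq:swap}.
\end{proof}

It remains to pass from $N^\circ$ back to $N$. The quotient $N/N^\circ$ embeds in $K/K^{(1)}\cong C_4$, and we write $2^e$ for its order.

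\begin{proposition}\label{prop:top}
Let $\phi$ be an $H$-invariant homomorphism from $N^\circ$ to an $\FF_2$-vector space, possibly zero, and let $\nu=\dim\phi(N^\circ\cap[N,H])$. Then
\[
\ex(N,H)\le\ex(N^\circ,H)-14\nu+
\begin{cases}
0&\text{if } e=0,\\
40&\text{if } e=1,\\
69&\text{if } e=2.
\end{cases}
\]
If $T$ contains $b$ or $bz$, then $69$ may be replaced by $66$.
\end{proposition}

\begin{proof}
Consider the exact sequence
\[
0\to N^\circ/(N^\circ\cap[N,H])\to N/[N,H]\to N/N^\circ[N,H]\to0.
\]
The map $\phi$ factors through $N^\circ/[N^\circ,H]$, so by (W3) the first term has weight at most $\omega(N^\circ/[N^\circ,H])-14\nu$. The last term has weight at most $0$, $14$ or $17$ according as $e$ is $0$, $1$ or $2$. Both $b$ and $bz$ invert $K/K^{(1)}$, so if $T$ contains one of them, the last term has weight at most $14$. Finally, $\iota(N)=\iota(N^\circ)-e$.
\end{proof}

\section{Non-positivity of the excess}\label{sec:induction}

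We now combine the bounds of the previous section in a simultaneous induction.

\begin{theorem}\label{thm:excess}
Let $(N,H)$ be a pair of type $T$. Then:
\begin{enumerate}[\rm(i)]
\item $\ex(N,H)\le0$;
\item $\ex(N,H)\le-10$ if $b\in T$ or $bz\in T$;
\item $\ex(N,H)\le-20$ if $z\in T$;
\item $\ex(N,H)\le-24$ if $b\in T$ and $z\in T$;
\item $\ex(N,H)\le-15$ if $H\not\le\St$;
\item $\ex(N,H)\le-33$ if $\sigma\in T$;
\item $\ex(N,H)\le-35$ if $\rho\in T$, and $\ex(N,H)\le-41$ if in addition $N\neq K$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the depth. In depth $0$ we have $N=K$, and every statement follows from~\eqref{eq:coinv}. For (v), note that each element of $\Gb$ outside $\St/K$ is conjugate to one of $a$, $ab$, $\sigma$, $\rho$.

Suppose that $N\neq K$. By induction, the theorem holds for $(N_j,H_j)$ and $(M_j,H_j)$. Lemma~\ref{lem:loss} and the induction hypothesis also show that if $M_2\neq N_2$, then
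\begin{equation}\label{eq:loss}
\ex(M_2,H_2)\le
\begin{cases}
-29&\text{always},\\
-35&\text{if } z\in T_2,\\
-48&\text{if } \sigma\in T_2,\\
-50&\text{if } \rho\in T_2.
\end{cases}
\end{equation}
Each estimate below for $\ex(N,H)$ combines Propositions~\ref{prop:split} and~\ref{prop:top}. The terms are listed in the following order: first branch, second branch, the constant of Proposition~\ref{prop:top}, and $-14\nu$. When two alternatives are given in (v), (vi) or (vii), the first is for $M_2=N_2$ and uses~\eqref{eq:swap}, and the second is for $M_2\neq N_2$ and uses~\eqref{eq:split} and~\eqref{eq:loss}. Information about $T_1$ and $T_2$ comes from Lemma~\ref{lem:lifts} and from the inclusion $N\le H$.

\medskip
\noindent\textit{Case $e=0$.}
\begin{enumerate}[\rm(i)]
\item The excess is at most $0+0$.
\item One of $H_1,H_2$ is not contained in $\St$, so the excess is at most $-15$.
\item Each $T_j$ contains one of $b$, $bz$, $\sigma$, so the excess is at most $-10-10=-20$.
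\item Both of the preceding observations apply. One branch contributes at most $-15$ and the other at most $-10$, for a total of at most $-25$.
\item The excess is at most $0-52$ or $0-29$.
\item Each $T_j$ contains $b$, so the excess is at most $-10-52=-62$ or $-10-29=-39$.
\item Each $T_j$ contains $\sigma$, so the excess is at most $-33-33=-66$.
\end{enumerate}

\medskip
\noindent\textit{Case $e=1$.} There is an element $u=(u_1,u_2)\in N$ with $\hat u=(z,z)$. In particular $z\in T_1\cap T_2$. For every $h\in H$ we have $[u,h]\in N^\circ\cap[N,H]$, since $N/N^\circ$ has order $2$. When applying Lemma~\ref{lem:lifts} to an element $h\in H$, we may remove the factor $(z,z)$ by replacing $h$ with $hu$. We may also exchange the branches by conjugating the pair by $a$, which preserves the excess, the depth and the central elements $b,z\in\Gb$.

\begin{enumerate}[\rm(i)]
\item The excess is at most $-20-20+40=0$.

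\item Choose $h\in H$ with image $b$ or $bz$, and replace $H$ by $\langle N,h\rangle$. We may assume that $\hat h$ is $(ab,d)$ or $(a,c)$.

Suppose that $\hat h=(ab,d)$. Then $T_1=\langle ab,z\rangle$, so $\phi=\chi\pi_1$ is $H$-invariant. By Lemma~\ref{lem:commutators} we have $\phi([u,h])=1$. The excess is at most $-20-20+40-14=-14$.

Suppose that $\hat h=(a,c)$, so that $T_2=\langle c,z\rangle$. If $N_2\le L$, then $\phi=\theta\pi_2$ is defined on $N^\circ$ and $H$-invariant, and $\phi([u,h])\neq0$ by Lemma~\ref{lem:commutators}. The excess is again at most $-14$. If $N_2\not\le L$, then $\ex(N_2,H_2)\le-35$ by Lemma~\ref{lem:cyclic}. Using~\eqref{eq:split} with the indices exchanged, the excess is at most $-20-35+40=-15$.

\item Choose $g\in H$ with image $z$. If $\hat g=(\sigma^{-1},\sigma)$, the excess is at most $-33-33+40=-26$. Otherwise we may assume that $\hat g=(b,b)$ and $H=\langle N,g\rangle$. Then $T_1=T_2=\langle b,z\rangle$, the map $\phi=\chi\pi_1$ is $H$-invariant, and $\phi([u,g])=1$. The excess is at most $-24-24+40-14=-22$.

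\item Choose $h,g\in H$ with images $b,z$. If $\hat g=(\sigma^{-1},\sigma)$, we have the bound $-26$ from (iii). So we may assume that $\hat g=(b,b)$, $\hat h=(a,c)$ and $H=\langle N,g,h\rangle$. Then $T_1=\langle a,b,z\rangle$ and $T_2=\langle b,c,z\rangle$. The map $\chi\pi_1$ is $H$-invariant, and it takes the value $1$ on $[u,g]$ and the value $0$ on $[u,h]$.

If $N_2\le L$, take $\phi=(\chi\pi_1,\theta\pi_2)$. Since $\theta\pi_2([u,h])\neq0$, we have $\nu\geq2$, and the excess is at most $-24-24+40-28=-36$. If $N_2\not\le L$, take $\phi=\chi\pi_1$ and use Lemma~\ref{lem:cyclic} as in (ii). The excess is at most $-24-35+40-14=-33$.

\item The excess is at most $-20-52+40=-32$ or $-20-35+40=-15$.

\item Choose $h\in H$ with image $\sigma$ and put $g=h^2$, so that $\hat g=(b,b)$. If $M_2=N_2$, the excess is at most $-24-52+40=-36$. If $M_2\neq N_2$, replace $H$ by $\langle N,g\rangle$ and take $\phi=\chi\pi_1$ as in (iii). The excess is at most $-24-35+40-14=-33$.

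\item Each $T_j$ contains $\sigma$, so the excess is at most $-33-52+40=-45$ or $-33-48+40=-41$.
\end{enumerate}

\medskip
\noindent\textit{Case $e=2$.} There is an element $u\in N$ with $\hat u=\hat x=(\rho^{-1},\rho)$, so $\rho\in T_1\cap T_2$. Since $N\neq K$, we have $N^\circ\neq K^{(1)}$, so $N_1$ and $M_2$ are not both equal to $K$. By (vii) and~\eqref{eq:split}, the two branches together contribute at most $-35-41=-76$.

\begin{enumerate}[\rm(i)]
\item The excess is at most $-76+69=-7$.
\item The excess is at most $-76+66=-10$.
\item Replace $H$ by $H\cap\St$, so that $\phi=\xi\pi_1$ is $H$-invariant, and choose $g\in H$ with image $z$. The class of $u$ in $A$ has the form $x+\alpha y_1+\beta y_2$. By~\eqref{eq:action}, the class of $[u,g]$ is $(1-2\alpha)y_1-(1+2\beta)y_2$. Hence $[u,g]\in N^\circ$ and $\phi([u,g])=1$. The excess is at most $-76+69-14=-21$.
\item The argument of (iii) now gives $-76+66-14=-24$.
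\item The excess is at most $-35-52+69=-18$ or $-35-50+69=-16$.
\end{enumerate}
The hypotheses of (vi) and (vii) cannot hold in this case, by Lemma~\ref{lem:cyclic}, because $N\not\le L$ and $N\neq K$. This completes the induction.
\end{proof}

\begin{corollary}\label{cor:weight}
Every subgroup $B\le G$ of finite index satisfies
\[
\omega(B/B')\le26\,(\log[G:B]+5).
\]
\end{corollary}

\begin{proof}
Put $N=B\cap K$. Then $\iota(N)\le\log[G:B]+2$, and Theorem~\ref{thm:excess}(i) for the pair $(N,N)$ gives $\omega(N/N')\le26\,\iota(N)$. The group $B/N$ has order at most $16$, so its abelianization has weight at most $56$. Now apply (W1).
\end{proof}

\subsection{Conclusion of the proof of the Main Theorem}\label{sec:conclusion}
The lower bounds come from the following subgroups.

\begin{lemma}\label{lem:extremal}
For every $m\geq1$ there is a subgroup $E_m\le K$ with $\iota(E_m)=7m$ and $E_m/E_m'\cong C_2^{13m}$.
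\end{lemma}

\begin{proof}
The involution $\eta=(z,z)$ lies in $K\setminus K^{(1)}$. Put $E=K^{(2)}\rtimes\langle\eta\rangle$. Then $[K:E]=32$, so $\iota(E)=7$. Since $z=(b,b)$, the element $\eta$ acts on each of the four factors of $K^{(2)}=K\times K\times K\times K$ as conjugation by $b$. Therefore
\[
E/E'\cong(A_{\langle b\rangle})^4\times C_2\cong C_2^{13}.
\]
Now set $E_1=E$ and $E_{m+1}=E\times E_m\le K\times K\le K$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We begin with the upper bound for $S_k(G)$. Given $k$, choose $n$ so large that the finitely many subgroups of index $2^k$ all contain $K^{(n)}$, and put $\Gamma=G/K^{(n)}$. Then $S_k(G)=S_k(\Gamma)$. The abelianization of a subgroup of $\Gamma$ is a quotient of that of its preimage in $G$, so Corollary~\ref{cor:weight} holds in $\Gamma$ as well. In particular, $\Gamma$ satisfies~\eqref{eq:linear} with $\kappa=44$.

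Let $\epsilon>0$ and $B\le\Gamma$. Proposition~\ref{prop:abelian} applies to $B/B'$ with $i=\log[\Gamma:B]+5$. Summing over those $j$ with $i+j\le(1+\epsilon)k+5$ and applying Theorem~\ref{thm:sections}, we obtain
\[
\log S_k(G)\le\epsilon k^2+\frac{169}{560}(1+\epsilon)^2k^2+O_\epsilon(k)
\]
for all large $k$. Hence $\limsup\log S_k(G)/k^2\le169/560$.

For the lower bound we use the usual count of subspaces in an elementary abelian section, as in~\cite{Sha,LS}. Let $m=\lfloor27k/280\rfloor$ and $j=k-7m-2$, so that
\[
j=\tfrac{13}{40}k+O(1),\qquad 13m-j=\tfrac{13}{14}k+O(1).
\]
Every subspace of codimension $j$ in $E_m/E_m'$ gives a subgroup of index $2^k$ in $G$. Therefore
\[
\log S_k(G)\geq j(13m-j)=\frac{169}{560}k^2+O(k).
\]

Finally, let $H\le G$ have index $2^k$. We have $\dim\operatorname{Hom}(H,\FF_2)=\rk(H/H')\le\omega(H/H')/14$, which is at most $\frac{13}{7}(k+5)$ by Corollary~\ref{cor:weight}. Conversely, for $k\geq9$ write $k=7m+2+j$ with $0\le j\le6$. The preimage of a subspace of codimension $j$ in $E_m/E_m'$ has index $2^k$ in $G$ and surjects onto $C_2^{13m-j}$, and $13m-j=\frac{13}{7}k+O(1)$.
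\end{proof}

\section{Extended example: between \texorpdfstring{$K$}{K} and its commutator subgroup}

Suppose that $N\le K$ has $\iota(N)=i$ and $\rk(N/N')=r$. Taking products of copies of $N$ and counting subspaces, as in Section~\ref{sec:conclusion}, gives
\[
\log S_k(G)\geq\frac{r^2}{4i(r+i)}\,k^2+O(k).
\]
We evaluate this constant along a chain of subgroups leading from $K$ to $E$. Apart from $K$ itself, each is a semidirect product of $\langle\eta\rangle$ with a product of copies of $K$. The element $\eta$ acts as $z$ on a copy at the first level and as $b$ on a copy at the second level, so the abelianizations can be read off from~\eqref{eq:coinv}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
N & \iota(N) & N/N' & \ex(N,N) & r^2/(4i(r+i))\\ \hline
K & 2 & C_8\times C_4\times C_2 & -1 & 9/40\\
(K\times K)\rtimes\langle\eta\rangle & 3 & C_4^2\times C_2^3 & -2 & 25/96\\
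(K\times K^{(1)})\rtimes\langle\eta\rangle & 5 & C_4\times C_2^8 & -1 & 81/280\\
E=(K^{(1)}\times K^{(1)})\rtimes\langle\eta\rangle & 7 & C_2^{13} & 0 & 169/560
\end{array}
\]

One can follow the last row through the proof of Theorem~\ref{thm:excess}. The pair $(E,E)$ has $e=1$, and on each branch it gives the pair $(K^{(1)},K^{(1)}\langle z\rangle)$, of excess $-20$. This pair has $e=0$, and on each branch it gives $(K,K\langle b\rangle)$, of excess $-10$. Thus parts (i), (ii) and (iii) of the theorem are sharp.

The table also explains why the weight involves both the rank and the order. A bound on the rank alone would not suffice for Proposition~\ref{prop:abelian}, because $C_4^r$ has many more subgroups than $C_2^r$. A bound on the order alone would be too weak, because $\log|K/K'|=3\,\iota(K)$, and an elementary abelian quotient of that order would give the constant $9/16$. The coefficients $11$ and $3$ give cyclic factors of order at least $4$ enough weight for Proposition~\ref{prop:abelian} to hold, while keeping the excess of the first three rows negative.

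\begin{thebibliography}{99}

\bibitem{BSP}
{\sc Y.~Barnea and J.-C. Schlage-Puchta}, {\em Branch groups, orbit growth, and subgroup growth types for pro-$p$ groups}, Forum Math. Pi, 8 (2020), e10.

\bibitem{Bar}
{\sc L.~Bartholdi}, {\em Lie algebras and growth in branch groups}, Pacific J. Math., 218 (2005), pp.~241--282.

\bibitem{BG}
{\sc L.~Bartholdi and R.~I. Grigorchuk}, {\em On parabolic subgroups and Hecke algebras of some fractal groups}, Serdica Math. J., 28 (2002), pp.~47--90. arXiv:math/9911206.

\bibitem{BGS}
{\sc L.~Bartholdi, R.~I. Grigorchuk, and Z.~\v{S}uni\'{k}}, {\em Branch groups}, in Handbook of Algebra, vol.~3, North-Holland, Amsterdam, 2003, pp.~989--1112. Section number as in arXiv:math/0510294.

\bibitem{Bir}
{\sc G.~Birkhoff}, {\em Subgroups of abelian groups}, Proc. London Math. Soc. (2), 38 (1935), pp.~385--401.

\bibitem{CD}
{\sc A.~Chermak and A.~Delgado}, {\em A measuring argument for finite groups}, Proc. Amer. Math. Soc., 107 (1989), pp.~907--914.

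\bibitem{dlH}
{\sc P.~de~la Harpe}, {\em Topics in geometric group theory}, Chicago Lectures in Mathematics, University of Chicago Press, Chicago, 2000.

\bibitem{Ebe}
{\sc S.~Eberhard}, {\em Commuting probabilities of finite groups}, Bull. London Math. Soc., 47 (2015), pp.~796--808.

\bibitem{Gri80}
{\sc R.~I. Grigorchuk}, {\em On Burnside's problem on periodic groups}, Funktsional. Anal. i Prilozhen., 14 (1980), no.~1, pp.~53--54.

\bibitem{GK}
{\sc R.~Grigorchuk and R.~Kravchenko}, {\em On the rigidity of rank gradient in a group of intermediate growth}, Ukrainian Math. J., 70 (2018).

\bibitem{KW}
{\sc D.~J. Kleitman and K.~J. Winston}, {\em On the number of graphs without $4$-cycles}, Discrete Math., 41 (1982), pp.~167--172.

\bibitem{LS}
{\sc A.~Lubotzky and D.~Segal}, {\em Subgroup growth}, vol.~212 of Progress in Mathematics, Birkh\"auser, Basel, 2003.

\bibitem{Mann}
{\sc A.~Mann}, {\em Positively finitely generated groups}, Forum Math., 8 (1996), pp.~429--459.

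\bibitem{Neu}
{\sc P.~M. Neumann}, {\em Two combinatorial problems in group theory}, Bull. London Math. Soc., 21 (1989), pp.~456--458.

\bibitem{Sha}
{\sc A.~Shalev}, {\em Growth functions, $p$-adic analytic groups, and groups of finite coclass}, J. London Math. Soc. (2), 46 (1992), pp.~111--122.

\bibitem{Sims}
{\sc C.~C. Sims}, {\em Enumerating $p$-groups}, Proc. London Math. Soc. (3), 15 (1965), pp.~151--166.

\end{thebibliography}

\end{document}
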